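\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\av#1{\langle #1\rangle}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}
\title{Optimal single-shot interferometry with twin optical beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that one pulse of twin beams containing $N$ photons can measure a completely unknown phase with root-mean-square error $O[(\ln N)^{1/4}/N]$. The measurement uses only beam splitters, phase shifters, photon counters and feedback, with no postselection. We also prove that no two-mode $N$-photon state does better, beyond a constant factor, when its photons are detected one by one with arbitrary feedback. Twin beams are therefore optimal for this kind of interferometer, and strict $1/N$ scaling is out of its reach. For imperfect twins, the same procedure turns number-difference noise into phase error with asymptotically unit gain, and it attains the ultimate limit set by loss.
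\end{abstract}
\maketitle

Twin beams are among the few nonclassical states of light that can be made bright. Holland and Burnett \cite{holland} proposed using them to lower the phase error of an interferometer from the shot-noise limit $N^{-1/2}$ toward the Heisenberg limit $N^{-1}$. Feng and Pfister \cite{feng} observed the effect behind this proposal, the Hong-Ou-Mandel interference \cite{hom} of intense twin beams. Their experiment illustrated how a beam splitter exchanges number-difference and phase-difference noise, and they presented it as indirect evidence for Heisenberg-limited interferometry. Later work includes twin-beam polarimetry 4.8 dB below shot noise \cite{feng2} and a proposal to restore fringes by photon subtraction \cite{eaton}. These results concern small signals around a known operating point. This Letter determines theoretically how well a single pulse of twin beams can measure a phase about which nothing is known.

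A photon shared by two modes $a$ and $b$ is a qubit, and $N$ indistinguishable photons are in a symmetric state of $N$ qubits. Let the Pauli operator $Z$ be $+1$ in beam $a$ and $-1$ in beam $b$, so that $N_-=N_a-N_b$ is the sum of $Z$ over all photons. A phase plate on one beam rotates the Bloch sphere about $\hat z$. Take a Mach-Zehnder interferometer with the unknown phase $\phi$ in one arm and a setting $\phi'$ in the other. Its two counters measure each photon, with outcome $\pm1$, along
\begin{equation}
\nu(\eps)=\cos\eps\,\hat z+\sin\eps\,\hat x,\qquad \eps=\phi-\phi'.
\end{equation}
We call $\eps$ the tilt. Twin beams form a thin ring around the equator, and parts of this ring barely move when $\phi$ changes. A twin Fock state sent directly into the interferometer determines $\phi$ only modulo $\pi$, with a variance that does not fall as $N^{-2}$ even for an ideal measurement \cite{bw}. With loss, its Fisher information tends to half of the optimum \cite{perarnau}.

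The ultimate error for an unknown phase is $\pi/N$, obtained with a special state and a collective measurement \cite{bw}. Berry and Wiseman studied how closely photon counting with feedback can approach it. For that special state they found numerically a variance scaling close to $N^{-2}$ \cite{bw,bwb}, and other feedback rules have since been explored numerically \cite{hs}. To our knowledge, the optimal scaling in their setting has remained unknown. The schemes known to reach or approach $1/N$ use other resources: multiple passes or a sequence of NOON states \cite{higgins}, several separately squeezed ensembles \cite{ps,tm}, or weak collective measurements of a spin-squeezed ensemble, analyzed semi-analytically in Ref.~\cite{bs}. A logarithmic penalty is known for the different problem of adaptive homodyne detection \cite{wk}.

We establish two results, in which $\Delta\phi$ is the root-mean-square error modulo $2\pi$ and $C,c>0$ are absolute constants. For the first, take any state of the two beams. Losses are assumed equal on all paths, so they can be moved to the input, and $N$ and $N_-$ refer to the surviving photons. Let $\bar N$ be the nominal photon number and $K=(\ln\bar N)^{1/4}$. Let $p$ be the probability that $|N-\bar N|>\bar N/100$ or $|N_-|>N^{3/5}$. {\em For all large $\bar N$, a passive single-pass procedure with feedback, depending only on $\bar N$, achieves for every $\phi$}
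\begin{equation}
\Delta\phi\le\Big(1+\frac CK\Big)\Big\langle\frac{N_-^2}{N^2}\Big\rangle^{1/2}+\frac{CK}{\bar N}+\pi\sqrt p .
\label{upper}
\end{equation}
Here $N_-/N$ is taken as zero for the vacuum. For a twin Fock state only the middle term remains.

For the second, send any two-mode $N$-photon state once through the phase shift. Measure the photons one after another, each along any Bloch axis chosen from the earlier outcomes, and use any estimator. {\em For all large $N$ and uniformly distributed $\phi$,}
\begin{equation}
\Delta\phi\ge c\,\frac{(\ln N)^{1/4}}{N}.
\label{lower}
\end{equation}

The principal difficulty is that one pulse must both find the operating point and measure around it. The following picture explains the exponent but is not used in the proofs. Detecting $K^2$ photons shortens the ring to an arc of length $1/K$ and adds a variance $K^2$ to $N_-$. Because the arc is curved, a photon measured at tilt $\eps$ adds a further variance $\eps^2/K^2$. The $j$th photon cannot be aligned better than $\eps^2\sim1/j$. The total is $K^2+(\ln N)/K^2$, which is smallest at $K^4\sim\ln N$.

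We now describe the procedure. It borrows two ideas: detection creates a relative phase between Fock states \cite{jy}, which can be fed forward \cite{cable}, and stochastic approximation finds a root at a logarithmic cumulative cost \cite{lai}. Put $\kappa=\lceil K^2\rceil$ and $\ell=\lceil AK^4\rceil$, with $A$ a large constant. A uniformly random phase is first applied to beam $a$. Two acquisition stages follow. Each takes photons one at a time, as in Ref.~\cite{bw}, and looks for the direction $e$ of the Bloch vector within a given plane:

(i) Measure $\kappa$ photons along each of two orthogonal axes of the plane. Let $e$ be the direction of the resulting mean vector.

(ii) Measure $\ell$ photons along each of $(f\pm e)/\sqrt2$, where the unit vector $f\perp e$ is specified below. The difference of the two outcome sums, divided by $\sqrt2\,\ell$, estimates the Bloch component along $e$. The test is passed if this estimate exceeds $0.999$.

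(iii) If the test is passed, repeat the measurements of (ii) on $2\ell$ more photons. Otherwise, redo (i) with $\ell$ photons per axis and update $e$.

The first stage uses light tapped before the interferometer, with the $xy$ plane and $f=\hat z$. A phase plate then brings $e$ onto $\hat x$, and we work in this frame from then on. The second stage uses light that has crossed the interferometer, with the $xz$ plane. There a direction is specified by a setting $\phi'$, through $f=\nu(\eps)$ and $e=\nu(\eps+\pi/2)$. Call $\phi_0$ the setting found in (i) and $\phi_1$ the setting after (iii). For each stage, record $\sqrt2$ times the sum of the $4\ell$ outcomes of (ii) and (iii). Call these numbers $Y_1$ and $Y_2$.

The remaining light is split, identically for both beams, into $L=2I$ blocks that cross the interferometer in turn. They may be consecutive time windows of a long pulse. Block $i$ receives the fraction $\bar n_i/\bar N$, where
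\begin{equation}
\bar n_i=\bar n_{L+1-i}=2^{i-1}\bar n_1\quad(i\le I),
\end{equation}
$\sum_i\bar n_i=\bar N$ and $\ell\le\bar n_1\le3\ell$. The blocks thus double and then halve, and $L=O(K^4)$. Block $i$ is measured at setting $\phi_i$. It gives a total count $n_i$ and a count difference $S_i$, and we write $G_i=\sum_{j\le i}S_j$. The feedback is
\begin{align}
\phi_{i+1}&=\phi_i+S_i/\bar n_i &&(i<I),\nonumber\\
\phi_{i+1}&=\phi_*+G_i/\bar n_{i+1} &&(i\ge I),
\label{feedback}
\end{align}
with $\phi_*=\phi_I+S_I/\bar n_I$. The growing blocks locate $\phi$, and the shrinking blocks steer the accumulated count difference to zero. With $n=4\ell+\sum_in_i$, the estimate is
\begin{equation}
\hat\phi=\frac1n\Big[Y_1+Y_2+4\ell\phi_1+\sum_i(S_i+n_i\phi_i)\Big].
\label{estimate}
\end{equation}

To prove Eq.~(\ref{upper}), note that the random phase and photon counting reduce any input to a mixture of Fock states. Fix one of them, $\psi$, with $|N-\bar N|\le\bar N/100$ and $N_-=D$, $|D|\le N^{3/5}$. Put $\Lambda=1+|D|/\sqrt N$. Take the representative of $\phi$ within $\pi$ of $\phi_1$, and set $\eps_i=\phi-\phi_i$ and $\eps_*=\phi-\phi_*$, with $\eps_0$ reduced to $[-\pi,\pi]$. We write $\|F\|_q=(\E|F|^q)^{1/q}$ with $q\le12$, and $\lesssim$ hides absolute constants. An event is {\em negligible} if its probability is $O(N^{-100})$. Tilts and counts are always $O(N)$, so such events affect none of the estimates below.

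The counts $n_i$ are multinomial and independent of the qubit state. For large $A$, they all lie within 2\% of $\bar n_i$ outside a negligible event, and we condition on such values. The procedure is then a projective measurement on $N$ qubits divided into fixed groups. Any function $F$ of the outcomes is an operator, with $\|F\psi\|=\|F\|_2$.

We need one tool. Let $\ket{s^M}$ denote $M$ copies of the pure qubit with Bloch vector $s$, and let $ds$ be the uniform probability measure. For a state $\rho$ on the symmetric subspace of $M=k+k'$ qubits,
\begin{equation}
{\rm Tr}_{k'}\rho\le\frac{M+1}{k'+1}\int\! ds\,Q(s)\ket{s^k}\bra{s^k},
\label{dom}
\end{equation}
where $Q(s)=(M+1)\bra{s^M}\rho\ket{s^M}$ is the Husimi probability density. Operator de Finetti inequalities of this kind are known \cite{ckr,ye}, and the proof is short. For a symmetric unit vector $\chi$ and any $k$-qubit vector $v$,
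\[
(\bra v\otimes1)\ket\chi=(M+1)\!\int\! ds\,\av{s^M|\chi}\av{v|s^k}\ket{s^{k'}}.
\]
Since $(k'+1)\int ds\,\ket{s^{k'}}\bra{s^{k'}}$ is a projector, every function $g$ obeys $\|\int ds\,g\ket{s^{k'}}\|^2\le\int ds\,|g|^2/(k'+1)$. This gives Eq.~(\ref{dom}).

Apply Eq.~(\ref{dom}) to $\psi$. A positive operator on at most $3N/4$ photons has an expectation at most four times its value in the {\em classical model}, in which all photons are independent copies of one random $s$. The azimuth of $s$ is uniform, and $(1+s_z)/2$ has the beta distribution with parameters $N_a+1$ and $N_b+1$. Hence $\|s_z\|_q\lesssim\Lambda/\sqrt N$, and $|s_z|>10^{-3}$ is negligible.

Consider the acquisition in this model. By Hoeffding's inequality, step (i) finds the direction of the projection of $s$ on the plane with a sub-Gaussian error of scale $1/K$. Each test therefore fails with a probability exponentially small in $K^2$, which is below any power of $1/\ell$. For large $A$, all averages over $\ell$ photons are within $10^{-4}$ of their means outside a negligible event. A passed test then certifies $e\cdot s\ge0.998$, and a failed test leads to a new $e$ within $0.01$ rad of the projection of $s$. Applying this to the two stages in turn gives $s_x\ge0.998$ and $|\eps_1|\le0.15$ outside a negligible event, and
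\begin{equation}
\|1-s_x\|_q\lesssim K^{-2},\qquad\|\eps_0\|_q,\ \|\eps_1\|_q\lesssim K^{-1}.
\label{acq}
\end{equation}

We must also account for the number difference $Z_{\rm acq}$ carried away by the acquisition photons. For any group of photons, let $Z$ be its number difference and $m$ the number of its photons in the state $-\hat x$. Suppose first that a stage repeats step (ii) whatever the result of its test, and label its two groups of $2\ell$ photons by $\pm$. Then, as operators,
\begin{align}
Y&-4\ell\eps-Z_+-Z_-=(\cos\eps-1)(Z_++Z_-)\nonumber\\
&-\sin\eps\,(Z_+-Z_-)+4\ell(\sin\eps-\eps)\nonumber\\
&-2\sin\eps\,(m_++m_-)-2\cos\eps\,(m_+-m_-).
\end{align}
In the first stage $\eps=0$ and $\hat x$ is the direction found in (i). In the second stage $\eps=\eps_0$. In the classical model the $m_\pm$ are independent binomial variables of mean $\ell(1-s_x)$. So $Z_\pm$ and $m_++m_-$ are of order $K^2$, while $m_+-m_-$ is of order $K$. By Eq.~(\ref{acq}) and H\"older's inequality, each term on the right has norm $O(K)$ on $\psi$. Moreover, $Y$ has conditional mean $4\ell\,\nu(\eps)\cdot s$ and fluctuations of order $\sqrt\ell$. The actual $Y$ differs from the supposed one, and $4\ell\eps_1$ from $4\ell\eps_0$, only after a failed test and then by $O(\ell)$. Therefore $\Omega=Y_1+Y_2-4\ell\eps_1$ obeys
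\begin{equation}
\|(\Omega-Z_{\rm acq})\psi\|\lesssim K,\qquad\|\Omega\|_4\lesssim K^2.
\label{omega}
\end{equation}

Next we show that the feedback keeps the tilts small. For $i<L$ define
\[
\zeta_i=\max\{0,\,|S_i-n_i\sin\eps_i|-0.02\,n_i|\eps_i|\}.
\]
Given the earlier outcomes, blocks $i$ and $i+1$ are in a symmetric state. Apply Eq.~(\ref{dom}) to it with $k=n_i$ and $k'=n_{i+1}$. At the cost of a factor of four, we may draw $s'$ from its Husimi density and treat block $i$ as independent copies of $s'$. Then $\zeta_i$ is at most $n_i|s'_z|$, plus a sub-Gaussian term of scale $\sqrt{n_i}$, plus $2n_i$ if $s'_x<0.98$.

This bound involves only $s'$ and the frame. Their joint law is unchanged by measurements on the other blocks, and it concerns fewer than $3N/4$ photons, so the classical model applies to it. There $s'$ has a density proportional to $(1+s\cdot s')^{n_i+n_{i+1}}$, so $|s'-s|$ is sub-Gaussian of scale $n_i^{-1/2}$. Consequently $\|\zeta_i\|_q\lesssim\Lambda\sqrt{n_i}$, and $\zeta_i>0.01\,\bar n_i$ is negligible for large $A$.

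Whenever $|\eps_i|\le1/2$, we have $|S_i-\bar n_i\eps_i|\le0.1\,\bar n_i|\eps_i|+\zeta_i$. Equation (\ref{feedback}) then gives
\begin{align}
|\eps_{i+1}|&\le0.1|\eps_i|+\zeta_i/\bar n_i&&(i<I),\nonumber\\
|\eps_{i+1}|&\le|\eps_*|+0.2|\eps_i|+2\zeta_i/\bar n_i&&(i>I).
\end{align}
The right side of the first line at $i=I$ bounds $|\eps_*|$. The two ranges are joined by $|\eps_{I+1}|\le|\eps_*|+\sum_{j\le I}(1.1\,\bar n_j|\eps_j|+\zeta_j)/\bar n_I$. By induction, all $|\eps_i|\le0.15$ for $i\ge1$ outside a negligible event. Taking norms and summing geometric series yields
\begin{align}
\|\eps_i\|_q&\lesssim a_i\equiv\Lambda n_i^{-1/2}+10^{-i}/K&&(1\le i\le L),\nonumber\\
\|G_i\|_q&\lesssim\Lambda\sqrt{n_i}&&(I\le i<L).
\label{tilts}
\end{align}

We can now use the twin-beam correlation itself. Since $S_j=\cos\eps_j\,Z_j+\sin\eps_j\,(n_j-2m_j)$,
\begin{equation}
G_i=Z_{\le i}+R_i+T_i-2U_i,
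\label{G}
\end{equation}
where $R_i$, $T_i$ and $U_i$ are the sums over $1\le j\le i$ of $(\cos\eps_j-1)Z_j$, $n_j\sin\eps_j$ and $m_j\sin\eps_j$, respectively. Because $(Z_{\rm acq}+Z_{\le L})\psi=D\psi$, Eq.~(\ref{estimate}) becomes
\begin{align}
[n(\hat\phi-\phi)-D]\psi=\Big[&\Omega-Z_{\rm acq}+R_L-2U_L\nonumber\\
&+\sum_in_i(\sin\eps_i-\eps_i)\Big]\psi .
\label{error}
\end{align}
The last sum has norm $\lesssim\sum_in_ia_i^3\lesssim\Lambda^3K$. The classical model gives $\|Z_j^2\psi\|\lesssim\Lambda^2n_j$, and $Z_j$ commutes with $\eps_j$. By the Cauchy-Schwarz inequality, $\|R_i\psi\|\lesssim\Lambda\sum_ja_j^2\sqrt{n_j}\lesssim\Lambda^3$ for every $i$.

It remains to bound $U_L$, which carries the curvature of the ring. Let $\bar m_j=m_{\ge j}/n_{\ge j}$ be the fraction of photons in the state $-\hat x$ among blocks $j,\dots,L$. Put $\mu_j=m_j-n_j\bar m_j$, so that $\bar m_j-\bar m_{j+1}=\mu_j/n_{>j}$. For $i<L$, summation by parts gives
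\begin{equation}
U_i=T_i\bar m_{i+1}+\sum_{j\le i}B_j\mu_j,\quad B_j=\sin\eps_j+\frac{T_j}{n_{>j}}.
\label{abel}
\end{equation}
Here $B_j$ depends only on outcomes that precede block $j$.

The vectors $B_j\mu_j\psi$ are mutually orthogonal. Indeed, for $j<l$, permutations of the photons in blocks $l,\dots,L$ leave $\psi$, $B_j\mu_j$ and $B_l$ unchanged, while they average $\mu_l$ to zero. They also average $\mu_l^2$ to a hypergeometric variance, which is at most $n_l\bar m_l$. Write $w=\bar m_L$ and $\|F\|_w=\|w^{1/2}F\psi\|\le\|F\psi\|$. By symmetry $\av{B_j^2\bar m_j}=\|B_j\|_w^2$, so
\begin{equation}
\Big\|\sum_{j\le i}B_j\mu_j\psi\Big\|^2\le\Gamma^2\equiv\sum_{j<L}n_j\|B_j\|_w^2 .
\label{gamma}
\end{equation}

The classical model gives $\|w\psi\|\lesssim K^{-2}$. Thus $\|F\|_w\lesssim\|F\|_4/K$ for any function $F$ of the outcomes that precede block $L$. The terms $\sin\eps_j$ therefore contribute $\lesssim\sum_jn_ja_j^2/K^2\lesssim\Lambda^2K^2$ to $\Gamma^2$. For $j\le I$ we have $\|T_j\|_4\lesssim\Lambda\sqrt N$ and $n_{>j}\ge N/3$, so these $T_j$ contribute $O(\Lambda^2)$.

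For $I<i<L$, Eqs.~(\ref{omega}), (\ref{G}) and (\ref{abel}) give
\[
T_i(1-2\bar m_{i+1})\psi=(G_i+\Omega-D+Z_{>i})\psi
\]
up to a vector of norm $O(\Lambda^3K+\Gamma)$. On the left, $T_i$, $\bar m_{i+1}$ and $w$ commute, and $\bar m_{i+1}>1/4$ is negligible. To treat $Z_{>i}$, recall that $w$ is an average of one-photon projectors $\Pi$. Separating the term of $Z_{>i}$ that acts on the same photon as $\Pi$, we find on a product state
\[
\|\Pi Z_{>i}\ket{s^{n_{>i}}}\|\le1+\sqrt{1-s_x}\,\big(\sqrt{n_{>i}}+n_{>i}|s_z|\big).
\]
Since $n_{>i}\lesssim n_i$ in this range, $\|Z_{>i}\|_w\lesssim1+\Lambda\sqrt{n_i}/K$. With Eqs.~(\ref{omega}) and (\ref{tilts}), this gives
\begin{equation}
\|T_i\|_w\lesssim(\Lambda\sqrt{n_i}+|D|)/K+\Lambda^3K+\Gamma .
\label{T}
\end{equation}

Insert Eq.~(\ref{T}) in Eq.~(\ref{gamma}), using $n_{>i}\gtrsim n_i$ and $\sum_i1/n_i\lesssim1/\ell$. The result is $\Gamma^2\lesssim\Lambda^6K^2+D^2/K^2+\Gamma^2/\ell$. For large $\bar N$ the last term is absorbed on the left, and so $\Gamma\lesssim\Lambda^3K+|D|/K$. Finally,
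\[
U_L=(T_{L-1}+n_L\sin\eps_L)\,w+\sum_{j<L}B_j\mu_j .
\]
As $w^2\le w$ and $n_{L-1},n_L\lesssim K^4$, Eqs.~(\ref{tilts}) and (\ref{T}) give $\|U_L\psi\|\lesssim\Lambda^3K+|D|/K$. The condition $|D|\le N^{3/5}$ implies $\Lambda^3K\lesssim K+|D|/K$, so Eq.~(\ref{error}) yields
\begin{equation}
\|n(\hat\phi-\phi)-D\|_2\lesssim K+|D|/K .
\label{shot}
\end{equation}
Since $n=N-O(\ln N)$, averaging over the Fock states with Minkowski's inequality proves Eq.~(\ref{upper}).

We turn to the proof of Eq.~(\ref{lower}), with fresh notation. The idea is that an accurate phase measurement must be nearly blind to the number of photons in each arm, whereas photon counting cannot stay blind while it searches for the phase. From here on, $\hat z$ is the axis about which $\phi$ rotates the Bloch sphere, and $\ket n$ is the state with $n$ photons in the phase-shifted arm. The mean-square error is linear in the state and in any random choice of strategy. We may thus take a deterministic strategy and a pure state $\sum_ne^{in\phi}\psi_n$, with $\psi_n=c_n\ket n$.

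The unitary $\Phi=e^{i\hat\phi}$ is diagonal in the measured basis. Put $e_n=\|\Phi\psi_n-\psi_{n-1}\|$. By Parseval's identity,
\begin{equation}
\sum_ne_n^2=\E|e^{i\hat\phi}-e^{i\phi}|^2\le\Delta\phi^2 .
\end{equation}
Suppose that $\Delta\phi<cK/N$, with $K=(\ln N)^{1/4}$. Let $M=\lfloor N/(160cK)\rfloor$, and divide $\{0,\dots,N\}$ into intervals of length between $4M$ and $8M$. Some interval $J$ of nonzero weight has $\sum_Je_n^2\le\Delta\phi^2\sum_J|c_n|^2$. With $c_*=\max_J|c_n|$, this gives $\sum_Je_n\le|J|\Delta\phi\,c_*\le c_*/20$ and $e_n\le|J|^{1/2}\Delta\phi\,c_*$. Since $\big||c_n|-|c_{n-1}|\big|\le e_n$, we have $|c_n|\ge c_*/2$ on $J$.

Define the unit vectors $u_n=\psi_n/|c_n|=e^{i\beta_n}\ket n$. For $n-1,n\in J$, the errors $\delta_n=\|\Phi u_n-u_{n-1}\|\le4e_n/c_*$ satisfy
\begin{equation}
\sum_n\delta_n\le1/5,\qquad\delta_n\le N^{-1/3}.
\label{shift}
\end{equation}
Acting with $\Phi$ changes no outcome probability. All the $u_n$ therefore give outcome laws within total variation distance $1/5$ of each other. We select three points $n_i=\min J+iM$, $i=1,2,3$. Their heights $z_i=2n_i/N-1$ on the Bloch sphere have spacing $h=2M/N\simeq1/(80cK)$, and $1-|z_i|\ge h/2$.

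Only the first $k=\lceil N^{0.01}\rceil$ photons will be examined. Put $W=\lceil N^{0.1}\rceil$. When $\ket n$ is split between these photons and the rest, its amplitudes are square roots of hypergeometric probabilities. For $|n-n_i|\le W$, replace these by binomial probabilities with parameter $n_i/N$. The resulting error has squared norm at most $2(k^2+kW)/N$. Hence, for any function $F$ of the first $k$ outcomes and $n,n'$ within $W$ of $n_i$,
\begin{equation}
\bra nF\ket{n'}=\!\int\!\frac{d\theta}{2\pi}e^{i(n-n')\theta}\,\E_{i,\theta}F+O\Big(\frac{\max|F|}{N^{0.4}}\Big).
\label{elements}
\end{equation}
Here $\E_{i,\theta}$ refers to independent photons at height $z_i$ and azimuth $\theta$.

We first show that $\beta_n$ is nearly linear around each $n_i$. Write a measurement axis as $\nu=(r\cos\alpha,r\sin\alpha,\nu_z)$ and its outcome as $\sigma$. Put $k_1=\lceil\ln N\rceil^2$, and let $\tau$ be the index of the first photon whose axis has $r\ge k_1^{-2}$. Consider the event that $\tau>k_1$ and that the mean of ${\rm sgn}(\nu_z)\sigma$ over the first $k_1$ photons lies within $h/2$ of $z_i$. Take $\theta$ uniform. By Chebyshev's inequality for martingales, this event has probability $\Pr(\tau>k_1)-o(1)$ at height $z_i$ and $o(1)$ at the other two heights. By Eqs.~(\ref{shift}) and (\ref{elements}), these probabilities differ by at most $1/5+o(1)$. So $\Pr(\tau\le k_1)\ge1/2$ at each height.

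Now let $F=e^{-i\alpha}(\sigma-\nu_zz_i)/r$, evaluated at photon $\tau$, with $F=0$ if $\tau>k_1$. Then $|F|\le2k_1^2$. Given the outcomes before $\tau\le k_1$, its mean is $(1-z_i^2)^{1/2}e^{-i\alpha}\cos(\theta-\alpha)$. The law of those outcomes varies with $\theta$ by at most $1/k_1$ in total variation. The integral in Eq.~(\ref{elements}) for $n'=n-1$ is therefore
\[
b=(1-z_i^2)^{1/2}\big[\tfrac12\Pr(\tau\le k_1)+o(1)\big],\qquad|b|\gtrsim\sqrt h .
\]
Because $F$ commutes with $\Phi$, Eq.~(\ref{shift}) shows that $\bra{u_n}F\ket{u_{n-1}}$ and $\bra{u_{n-1}}F\ket{u_{n-2}}$ differ by $O(k_1^2N^{-1/3})$. Dividing by $b$ gives $\beta_n-2\beta_{n-1}+\beta_{n-2}=O(N^{-0.3})$ modulo $2\pi$. Thus, for some $\gamma_i$ and all $0\le q<W$,
\begin{equation}
\beta_{n_i+q}=\beta_{n_i}+q\gamma_i+O(N^{-0.1})\pmod{2\pi}.
\label{linear}
\end{equation}

Form the wave packets $\chi_i=W^{-1/2}\sum_{q=0}^{W-1}e^{iq\phi}u_{n_i+q}$. Dropping the remainder in Eq.~(\ref{linear}) changes them by $o(1)$ in norm. The matrix elements in Eq.~(\ref{elements}) vanish for $|n-n'|>k$, and $\E_{i,\theta}F$ is a trigonometric polynomial of degree at most $k$. For $|F|\le1$, summing over the packet gives
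\[
\bra{\chi_i}F\ket{\chi_i}=\E_{i,\phi+\gamma_i}F+O\big(N^{-0.1}+kN^{-0.4}+k^2/W\big).
\]
By Eq.~(\ref{shift}), the average of $\|\Phi^M\chi_{i+1}-\chi_i\|^2$ over $\phi$ is at most $1/25$. Let $s_i$ be the Bloch vector of height $z_i$ and azimuth $\phi+\gamma_i$. Let $P_i$ be the joint law of a uniform $\phi$ and the first $k$ outcomes for independent copies of $s_i$. We have shown that
\begin{equation}
{\rm TV}(P_i,P_2)\le1/5+o(1),\qquad i=1,3 .
\label{blind}
\end{equation}

The curvature of the sphere contradicts this. Put $d_i=s_i-s_2$, $d=d_3-d_1$ and $g=d_3+d_1$. Then $d_z=2h$ and $g_z=0$. The midpoint of $s_1$ and $s_3$ has squared length $1-|d|^2/4$, while $|s_2|=1$, so $|g|\ge|d|^2/4$. For any axis $\nu$, either $|\nu\cdot d|\ge h/2$ or $r|d|\ge h/2$, as one sees by separating the cases $|\nu_z|\ge1/2$ and $|\nu_z|<1/2$. The second alternative implies $r|g|\ge h^2/4$. The horizontal vector $g$ rotates rigidly with $\phi$, so in both cases
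\begin{equation}
(\nu\cdot d_1)^2+(\nu\cdot d_3)^2\ge\frac{h^4}{32}\cos^2(\phi-\alpha'),
\label{curv}
\end{equation}
where $\alpha'$ differs from the azimuth of $\nu$ by a constant.

The angle $\alpha'_j$ of photon $j$ depends on only $j-1$ outcomes, so it cannot track $\phi$ beyond shot noise. To see this, let $\sqrt{b_l}$ be the moduli of the binomial amplitudes of $\ket{s_2^{j-1}}$ in the number basis. For each vector $v$ of the measured basis,
\[
|\av{v|s_2^{j-1}}|^2\le\Big(\sum_l\sqrt{b_l}\Big)\sum_l\sqrt{b_l}\,|\av{v|l}|^2 .
\]
The right side does not depend on $\phi$, and its sum over $v$ is $(\sum_l\sqrt{b_l})^2\lesssim\sqrt j$. Hence $P_2[|\cos(\phi-\alpha'_j)|<t/\sqrt j]\lesssim t$, and we fix an absolute constant $t$ that makes this probability at most $1/10$. By Markov's inequality, with probability at least $4/5$, the indices at which this event occurs carry at most half of $\sum_{j\le k}1/j$. Equation (\ref{curv}) then gives, for $V_i=\sum_{j\le k}(\nu_j\cdot d_i)^2$,
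\begin{equation}
V_1+V_3\ge\frac{t^2h^4\ln k}{64}\equiv2v_0 .
\end{equation}
So $P_2(V_i\ge v_0)\ge2/5$ for $i=1$ or $i=3$. Since $h^4\ln k\simeq0.01/(80c)^4$, a small enough $c$ ensures $v_0\ge100$.

For this $i$, stop when the running value of $V_i$ first reaches $v_0$, or else at photon $k$. Up to that time, form the sum $\Sigma=\sum_j(\nu_j\cdot d_i)(\sigma_j-\nu_j\cdot s_2)$. Under $P_2$ it is a stopped martingale of variance at most $v_0+4$. Under $P_i$ the same holds for $\Sigma-V_i$. By Chebyshev's inequality, the event $\{V_i\ge v_0,\ \Sigma<v_0/2\}$ has probability at least $2/5-0.05$ under $P_2$ and at most $0.05$ under $P_i$. This contradicts Eq.~(\ref{blind}) and proves Eq.~(\ref{lower}).

The twin-beam procedure belongs to the class covered by Eq.~(\ref{lower}), because its first stage is state preparation and does not involve $\phi$. The two bounds therefore match. The lower bound also applies to the state and feedback rule of Ref.~\cite{bw}, whose variance must exceed $N^{-2}$ by a factor that grows at least as $\sqrt{\ln N}$. It does not cover multiple passes, several independent pulses, or measurements other than the photon-by-photon ones specified above.

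Equation (\ref{shot}) gives the noise exchange of Ref.~\cite{feng} a direct meaning: in each shot, the phase error is $N_-/N$ up to the stated remainder. Take, for example, a twin Fock state of $N_0$ photons and an overall efficiency $\eta$. Given $N$ survivors, $N_-$ is a centered hypergeometric variable of variance $N(N_0-N)/(N_0-1)$. With $\bar N=\eta N_0\to\infty$, the probability $p$ falls faster than any power of $\bar N$, and Eq.~(\ref{upper}) becomes
\begin{equation}
\Delta\phi\le[1+o(1)]\sqrt{\frac{1-\eta}{\eta N_0}}+O\Big(\frac{K}{\eta N_0}\Big).
\end{equation}
For fixed $\eta<1$, no state and measurement can asymptotically beat $[(1-\eta)/(\eta N_0)]^{1/2}$ \cite{kd,knysh}. Squeezed light is known to approach this limit near a known operating point \cite{dbs}. Twin beams reach it in one shot for every $\phi$, with half the variance allowed by their direct use \cite{perarnau}.

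In conclusion, the smallest error with which one two-mode pulse and adaptive photon counting can measure an unknown phase is of order $(\ln N)^{1/4}/N$, and twin beams attain it. The results are asymptotic, and we have not optimized the constants. They assume one spatiotemporal mode per beam and feedback that is fast compared with the pulse, so the multimode output of a continuous-wave oscillator requires a separate analysis. They need no phase reference, and common-mode intensity noise at the percent level is harmless. Since the proofs use only permutation symmetry and one-particle operations, they hold equally for twin Fock states of atoms that can be read out in successive groups.

\end{document}
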